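\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{A short proof of modified scattering for semiclassical Bose-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Hartree system couples a classical gas of fermions to a condensate of bosons through the Coulomb potential. Cavanagh proved sharp decay and modified scattering for small data when the fermion density is merely bounded with compact support and the wavefunction has $s>3/2$ derivatives and moments in $L^2$. We give a short proof of these theorems. Once the fermion density is frozen the boson equation is linear, so the fractional estimates follow by interpolation between conservation of mass and a second-order energy estimate. That estimate needs only a density bound which can be read off from the support of the solution. The fermion asymptotics then follow by integrating Newton's law. We use no fractional commutator estimates, oscillatory integral expansions or topological arguments. The fermion datum need not be small, and several rates improve.
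\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Hartree system}

We consider the large-time behavior of a fermion distribution $f(t,x,v)$ and a boson wavefunction $\phi(t,x)$, with $x,v\in\R^3$, which solve
\begin{equation}\label{VH}
\begin{aligned}
&\p_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0, && E=-\nabla V*|\phi|^2,\\
&i\p_t\phi+\tfrac12\Delta\phi=(V*\rho)\phi, && \rho=\int f\,dv.
\end{aligned}
\end{equation}
Here $V(x)=\lambda/(4\pi|x|)$, and the sign $\lambda=\pm1$ plays no role below. Each species moves in the field of the other.

C\'ardenas, Miller and Pavlovi\'c \cite{CMP} obtained a system of this form as a limit of many-body quantum dynamics. Cavanagh constructed global solutions in \cite{Cav1}. In \cite{Cav2} he proved sharp decay and modified scattering for small data, allowing $f_0$ to be discontinuous and $\phi_0$ to have only $s>3/2$ moments. To our knowledge this is the only earlier proof in that class. Huang and Xie \cite{HX1} had proved modified scattering by a physical-space method for $f_0\in C^1$ and $\jb{x}^2\phi_0\in L^2$; they need neither compact support nor more than one derivative of $\phi_0$. In \cite{HX2} they treat potentials of much longer range for more regular data. All these works build on the theory of two uncoupled equations.

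\medskip
\textbf{a. The Hartree equation.} Small data modified scattering is due to Hayashi and Naumkin \cite{HN}. Kato and Pusateri \cite{KP} found a proof in Fourier space, which is the model for \cite{Cav2}. One can instead follow the solution along the rays $x=ty$, as Lindblad and Soffer \cite{LS} did for the cubic equation on the line. Pausader and Xie \cite{PX} developed such an approach for the Hartree equation, reaching weakly localized data by fractional commutator estimates, and their method underlies \cite{HX1}. Linear equations with a frozen potential are central to the construction of wave operators by Nakanishi \cite{Nak} and by Ginibre and Velo \cite{GV}.

\medskip
\textbf{b. The Vlasov-Poisson system.} Bardos and Degond \cite{BD} obtained sharp decay from a Jacobian bound on the characteristics. Modified scattering was proved by Choi and Kwon \cite{CK} and made explicit in \cite{IPWW,Pan}. The wave operators are studied in \cite{FOPW,Big}. Kepka and Widmayer \cite{KW} treat Lagrangian solutions without derivatives near a point mass.

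\subsection{Main results}

Fix $s\in(\frac32,2)$ and $k\ge1$. Throughout, $f_0$ is real-valued and vanishes outside the closed ball $B_k\subset\R^6$ of radius $k$ about the origin, and
\[
\mu:=\|f_0\|_{L^\infty}\le k,\qquad \eps:=\|\phi_0\|_{H^s}+\||x|^s\phi_0\|_{L^2}<\infty .
\]
We denote by $(f,\phi)$ the global solution with these data (see Theorem \ref{exist}) and write $\ell(t)=\ln(e+t)$.

\begin{thm}[Decay estimates]\label{decay}
There is $\eps_*=\eps_*(s,k)>0$ such that, if $\eps\le\eps_*$, then for all $t\ge0$
\begin{gather}
\|\phi(t)\|_{L^\infty}\les\eps\jb{t}^{-3/2},\qquad
\|E(t)\|_{L^\infty}\les\eps^2\jb{t}^{-2},\qquad
\|\nabla E(t)\|_{L^\infty}\les\eps^2\jb{t}^{-3},\label{bosdecay}\\
\|\rho(t)\|_{L^\infty}\les\mu\jb{t}^{-3},\qquad
\||\nabla|^rV*\rho(t)\|_{L^\infty}\les\mu\jb{t}^{-1-r}\quad(0\le r<2).\label{ferdecay}
\end{gather}
\end{thm}

For the second theorem, let $s_{gap}=s-\frac32$ and $m(t,v)=\int f(t,x,v)\,dx$. Let $\cS_t$ be the support of $f(t)$, and let $\Phi_{t,t_0}$ be the phase-space flow of $\ddot X=E(t,X)$ from time $t_0$ to time $t$.

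\begin{thm}[Modified scattering]\label{modscat}
Let $\eps\le\eps_*$ and $0<\delta<\frac12s_{gap}$. The following holds for $t\ge1$.

\smallskip
(i) (Hartree asymptotics) There are $\phi_\infty\in L^2\cap L^\infty\cap C^{2\delta}$, a real function $\Psi_\infty\in L^\infty$ and a compactly supported $m_\infty\in L^\infty$ such that, for $2\le p\le\infty$,
\begin{gather}
\Big\|\phi(t,x)-\frac{e^{i|x|^2/2t}}{(it)^{3/2}}\phi_\infty(\tfrac xt)\,
e^{-i\Psi_\infty(x/t)-i\ln(t)(V*m_\infty)(x/t)}\Big\|_{L^p_x}\les\eps\, t^{-\delta-3(\frac12-\frac1p)},\label{phias}\\
\big\|(V*\rho)(t,x)-t^{-1}(V*m_\infty)(\tfrac xt)\big\|_{L^\infty_x}\les\mu\, t^{-2}\ell(t).\label{potas}
\end{gather}
Moreover, as $t\to\infty$, weakly in the sense of measures,
\begin{equation}\label{weak}
m(t,v)\,dv\rightharpoonup m_\infty(v)\,dv,\qquad t^3\rho(t,tv)\,dv\rightharpoonup m_\infty(v)\,dv .
\end{equation}

(ii) (Vlasov asymptotics) Put $E_\infty=-\nabla V*|\phi_\infty|^2$ and $\cM_t(x,v)=(x+tv-\ln(t)E_\infty(v),v)$. Then
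\begin{equation}\label{Eas}
\|E(t,x)-t^{-2}E_\infty(\tfrac xt)\|_{L^\infty_x}\les\eps^2t^{-2-\delta}.
\end{equation}
For each $t_0\ge1$ there is a measure-preserving $C^1$ diffeomorphism $\cA_{\infty,t_0}$ of $\R^6$ onto an open set such that
\begin{equation}\label{Aas}
\cM_t^{-1}\circ\Phi_{t,t_0}\to\cA_{\infty,t_0}\ \text{ in }C^1_{loc}\text{ as }t\to\infty,\qquad
\sup_{\cS_{t_0}}|\cA_{\infty,t_0}-\cM_{t_0}^{-1}|\les\eps^2t_0^{-\delta}.
\end{equation}
The function $f_\infty=(f(t_0)\circ\cA_{\infty,t_0}^{-1})\chi_{\cA_{\infty,t_0}(\cS_{t_0})}$ is bounded, compactly supported and independent of $t_0$, and
\begin{equation}\label{fas}
\lim_{t\to\infty}\|f(t)\circ\cM_t-f_\infty\|_{L^p_{x,v}}=0,\qquad 1\le p<\infty .
\end{equation}
\end{thm}

\begin{remark}
The case $\mu,\eps\le\eps_0\ll1$ contains Theorems 1 and 2 of \cite{Cav2}. Here $\mu$ need not be small, the bound on $\nabla E$ has no logarithm, \eqref{potas} has one logarithm instead of five, and $\phi_\infty$ has every H\"older exponent below $s_{gap}$ instead of below $\min(\frac13s_{gap},\frac18)$. As in \cite{Cav2}, the constants depend on the support of $f_0$. They must, since $\|f_0\|_{L^1\cap L^\infty}$ does not control $\|\rho(0)\|_{L^\infty}$.
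\end{remark}

\subsection{Difficulties and sketch of the proof}

\textbf{a. The Hartree part.} Write $\phi(t,x)=(it)^{-3/2}e^{i|x|^2/2t}u(t,x/t)$, and let $P$ be the integral of $V*\rho$ along rays. The corrected profile $w=e^{iP}u$ satisfies
\[
\p_tw=\frac{i}{2t^2}e^{iP}\Delta u .
\]
If $\phi_0$ has two moments, the right side is integrable in time with values in $L^2$. With $s<2$ moments, $\Delta u$ need not lie in $L^2$. But for fixed $\rho$ the phase $P$ does not depend on $\phi_0$, so the map $\phi_0\mapsto w(t')-w(t)$ is \emph{linear}. We bound it for data with no moments and for data with two moments, and interpolate. This gives the decay of $\phi$, the convergence of $w$ and the regularity of the limit in one step.

\medskip
\textbf{b. The Vlasov part.} The density $\rho$ has no derivatives. However, the only second derivative of $V*\rho$ in the two-moment estimate is its Laplacian $-\lambda\rho$, and logarithmic losses are harmless. The bootstrap therefore closes with the bound $|\rho|\les\ell^3\jb{t}^{-3}$, which comes from the size of $\cS_t$. After that, a $C^1$ bound on the acceleration of a particle, as a function of its initial point, yields the sharp density bound and the limits of $m$, $\rho$ and $V*\rho$. The asymptotic flow is obtained by one more integration in time.

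\subsection{Key contributions}

\textbf{a. What is simplified.} Proposition \ref{profile} and the integer-order Lemma \ref{energy} replace three parts of \cite{Cav2}: the fractional energy estimates, the Fourier expansion of the Duhamel term, and the three estimates of its remainder. Since $w$ converges in a Sobolev algebra, the asymptotics of $E$ and $\nabla E$ follow by scaling, which removes a second Fourier expansion. The three fermion densities are treated together as images of $f_0$, so one pointwise inequality gives \eqref{potas}. A uniqueness argument for Newton's law replaces invariance of domain and Brouwer's theorem. In contrast with \cite{HX1}, we use no derivatives of $f$, Strichartz estimates or Lorentz spaces.

\medskip
\textbf{b. What is borrowed.} The ray profile and its phase correction are classical; see \cite{LS,PX}, and \cite{HX1,HX2} for this system. Interpolation of linear flows is also standard, and the new step is to apply it to increments of the corrected profile. The Jacobian bound goes back to \cite{BD}, and the use of limiting characteristics follows \cite{Pan,Cav2}. Evaluating $E_\infty$ at the limiting velocity, so as not to differentiate it twice, is an idea of \cite{Cav2}. Density arguments like our proof of \eqref{fas} appear in \cite{Big,Cav2}. As in \cite{Cav2}, the existence of the solution is quoted from \cite{Cav1}. No estimate from either paper is assumed.

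\subsection{Plan of the paper}

Section \ref{prelim} collects standard tools and sets up the bootstrap. Sections \ref{ferm} and \ref{bos} treat the two species and complete the proof of Theorem \ref{decay}. Section \ref{asym} completes the proof of Theorem \ref{modscat}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $\jb{x}=(1+|x|^2)^{1/2}$ and $\|h\|_{L^2_b}=\|\jb{x}^bh\|_{L^2}$. The norms of $C^1$, $C^\alpha$ and $C^{1,\alpha}$ include the supremum norm, and matrices carry the operator norm. Implicit constants may depend on $s$, $k$ and the exponents in the estimate at hand, but not on time, $\eps$ or $\mu$. Further dependence is shown by a subscript.

\subsection{Potential estimates and interpolation}

Recall that for $\frac32<r<2$ the space $H^r(\R^3)$ is an algebra and embeds in $C^{r-3/2}$.

\begin{lem}\label{pot}
For $0<\alpha<3$ and $\frac32<r<2$,
\begin{gather}
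\big\||x|^{-\alpha}*h\big\|_{L^\infty}\les\|h\|_{L^1}^{1-\alpha/3}\|h\|_{L^\infty}^{\alpha/3},\label{riesz}\\
\|\nabla V*(g\bar h)\|_{C^{1,r-3/2}}\les\|g\|_{H^r}\|h\|_{H^r}.\label{bilin}
\end{gather}
\end{lem}

\begin{proof}
Splitting the kernel at $|x|=R$ bounds the left side of \eqref{riesz} by a multiple of $R^{3-\alpha}\|h\|_{L^\infty}+R^{-\alpha}\|h\|_{L^1}$, and we optimize in $R$. The case $\alpha=2$ controls the supremum of $\nabla V*(g\bar h)$. Its gradient is obtained from $g\bar h$ by the bounded Fourier multiplier $-\lambda\,\xi\otimes\xi/|\xi|^2$, so it has $H^r$ norm $\les\|g\|_{H^r}\|h\|_{H^r}$. The embedding gives \eqref{bilin}.
\end{proof}

We also use the interpolation theorem of Stein and Weiss \cite{SW}. If $\omega_j,\nu_j$ are positive weights and a linear operator $L$ satisfies $\|\nu_jLh\|_{L^2}\le M_j\|\omega_jh\|_{L^2}$ for $j=0,1$, then
\[
\|\nu_0^{1-\theta}\nu_1^\theta Lh\|_{L^2}\le M_0^{1-\theta}M_1^\theta\|\omega_0^{1-\theta}\omega_1^\theta h\|_{L^2},\qquad 0<\theta<1 .
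\]
By Plancherel's theorem $H^b$ is a weighted $L^2$ space, so the choice $\theta=s/2$ gives, for $b\ge0$,
\begin{equation}\label{interp}
\|L\|_{L^2_s\to H^{bs/2}}\le\|L\|_{L^2\to L^2}^{1-s/2}\,\|L\|_{L^2_2\to H^b}^{s/2}.
\end{equation}
The same holds with $H^s,H^2$ in place of $L^2_s,L^2_2$.

\subsection{Bootstrap argument}\label{sec:boot}

The solutions studied in \cite{Cav2}, and here, are given by the following result.

\begin{thm}[\cite{Cav1}]\label{exist}
Let $f_0\in L^\infty$ have compact support and let $\phi_0\in H^s$, $\frac32<s<2$. Then \eqref{VH} has a unique global Lagrangian weak-mild solution. In particular, $\phi\in C([0,\infty);H^s)$ satisfies the Duhamel form of its equation, and $f(t)=f_0\circ\Phi_{0,t}$.
\end{thm}

We use only the last sentence. By \eqref{bilin} we have $E\in C([0,\infty);C^1)$, so each $\Phi_{t,t_0}$ is a measure-preserving $C^1$ diffeomorphism of $\R^6$. Hence $|f|\le\mu$, $\|\rho(t)\|_{L^1}\les\mu$, and $\cS_t$ stays bounded on bounded time intervals. On such intervals $V*\rho$ is real and bounded, so $\|\phi(t)\|_{L^2}=\|\phi_0\|_{L^2}$.

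\begin{prop}\label{boot}
Let $\eps\le1$, and suppose that $\|\phi(t)\|_{L^\infty}\le\jb{t}^{-3/2}$ on $[0,T]$. Then \eqref{bosdecay} holds on $[0,T]$, with constants depending only on $s$ and $k$.
\end{prop}

The proof is in Section \ref{bos}. From Section \ref{ferm} it uses only Lemma \ref{rough}.

\begin{proof}[Proof of \eqref{bosdecay} assuming Proposition \ref{boot}]
The function $z(t)=\jb{t}^{3/2}\|\phi(t)\|_{L^\infty}$ is continuous, and $z(0)\le C\eps$. If $z\le1$ on $[0,T]$, then $z\le C\eps$ there. So when $C\eps_*\le\frac12$, the function $z$ never reaches $1$, and the proposition applies for every $T$.
\end{proof}

We will decrease $\eps_*$ twice more, in Lemma \ref{flow} and Proposition \ref{asflow}, each time in terms of $s$ and $k$ only.

\section{Analysis of the fermionic part}\label{ferm}

\subsection{A rough bound on the density}

Write $\Phi_{t,0}(x,v)=(X(t),\dot X(t))$ and set
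\[
a(t)=E(t,X(t)),\qquad Y(t)=X(t)-t\dot X(t),\qquad Q(t)=X(t)/t .
\]
We regard these as functions of the initial point $(x,v)$. Since $\ddot X=a$ and $\dot Y=-ta$,
\begin{equation}\label{newton}
\dot X=v+\int_0^ta\,d\tau,\qquad Y=x-\int_0^t\tau a\,d\tau,\qquad
Q=\dot X+\frac Yt=\frac xt+v+\int_0^t\Big(1-\frac\tau t\Big)a\,d\tau .
\end{equation}

\begin{lem}\label{rough}
Under the hypotheses of Proposition \ref{boot}, $\|\rho(t)\|_{L^\infty}\les\mu\,\ell(t)^3\jb{t}^{-3}$ on $[0,T]$.
\end{lem}

\begin{proof}
Conservation of mass and \eqref{riesz} give $|E|\les\jb{t}^{-2}$. By \eqref{newton}, $|\dot X|\les1$ and $|Y|\les\ell$ on $B_k$. Thus $f(t,x,v)\ne0$ implies $|v|\les1$ and $|x-tv|\les\ell$. For fixed $(t,x)$ the set of such $v$ has measure $\les\min(1,\ell^3t^{-3})$, and $|f|\le\mu$.
\end{proof}

\subsection{Asymptotic velocity characteristics}

In the rest of this section we assume \eqref{bosdecay} for all $t\ge0$.

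\begin{lem}\label{flow}
The limiting velocity $V_\infty=v+\int_0^\infty a\,d\tau$ is a $C^1$ function on $\R^6$. For $t\ge1$ and every closed ball $B\subset\R^6$,
\begin{equation}\label{vel}
\|\dot X(t)-V_\infty\|_{C^1(B)}\les\eps^2t^{-1},\qquad \|Q(t)-V_\infty\|_{C^1(B)}\les_B t^{-1}\ell(t).
\end{equation}
If $\eps_*$ is small, then for $G=V_\infty$ or $G=Q(t)$ with $t>0$, and every Borel function $\varphi\ge0$,
\begin{equation}\label{push}
\iint\varphi(G)\,|f_0|\,dx\,dv\les\mu\int_{\R^3}\varphi .
\end{equation}
\end{lem}

\begin{proof}
Let $N(t)=|\nabla_{x,v}X(t)|/\jb{t}$. From $X=tQ$ and \eqref{newton} we get $N(t)\les1+\int_0^t|\nabla_{x,v}a|\,d\tau$, while \eqref{bosdecay} gives $|\nabla_{x,v}a|\les\eps^2\jb{t}^{-2}N$. By Gronwall's inequality $N\les1$, and so
\[
\|a(t)\|_{C^1(\R^6)}\les\eps^2\jb{t}^{-2}.
\]
Inserting this in \eqref{newton} shows that $V_\infty$ is $C^1$, that $\|Y\|_{C^1(B)}\les_B\ell$, and that \eqref{vel} holds. It also gives $|\nabla_vG-I|\le\int_0^\infty|\nabla_va|\,d\tau\le\frac12$ for small $\eps_*$. Hence for each $x$ the map $v\mapsto G(x,v)$ is injective with Jacobian at least $\frac18$, and $\int\varphi(G)\,dv\le8\int\varphi$. Integrating over $|x|\le k$ proves \eqref{push}.
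\end{proof}

\subsection{Decay estimates and asymptotic potential of the fermions}

Let $\sigma_t(y)=t^3\rho(t,ty)$, so that $(V*\rho)(t,ty)=t^{-1}(V*\sigma_t)(y)$. Since the flow preserves measure, $\sigma_t$ and $m(t)$ are the images of $f_0\,dx\,dv$ under $Q(t)$ and $\dot X(t)$. We define $m_\infty$ to be its image under $V_\infty$. In other words,
\begin{equation}\label{images}
\int\varphi\,\sigma_t=\iint\varphi(Q(t))f_0,\qquad
\int\varphi\,m(t)=\iint\varphi(\dot X(t))f_0,\qquad
\int\varphi\,m_\infty=\iint\varphi(V_\infty)f_0 .
\end{equation}

\begin{prop}\label{dens}
The measure $m_\infty$ has a bounded, compactly supported density, and \eqref{ferdecay}, \eqref{potas} and \eqref{weak} hold.
\end{prop}

\begin{proof}
By \eqref{push}, both $\sigma_t$ and $m_\infty$ are functions bounded by $C\mu$, and $m_\infty$ is supported in the compact set $V_\infty(B_k)$. This gives the bound on $\rho$ for $t\ge1$, and Lemma \ref{rough} covers $t\le1$. The rest of \eqref{ferdecay} follows from \eqref{riesz}, since $|\nabla|^rV$ is a multiple of $|x|^{-1-r}$. The limits \eqref{weak} follow from \eqref{vel}, \eqref{images} and dominated convergence.

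For the potential we use
\[
|V(\xi)-V(\eta)|\le\frac{|\xi-\eta|}{|\xi||\eta|}\le|\xi-\eta|\big(|\xi|^{-2}+|\eta|^{-2}\big).
\]
Together with \eqref{images} and \eqref{vel} on $B_k$, it gives for $t\ge1$ and every $y$
\begin{equation}\label{potrate}
|V*\sigma_t-V*m_\infty|(y)\les\frac{\ell}{t}\iint\big(|y-Q(t)|^{-2}+|y-V_\infty|^{-2}\big)|f_0|\,dx\,dv\les\frac{\mu\ell}{t}.
\end{equation}
In the last step we wrote $|\xi|^{-2}\le1+|\xi|^{-2}\chi_{|\xi|\le1}$ and applied \eqref{push} to the second term. Rescaling gives \eqref{potas}.
\end{proof}

\section{Analysis of the bosonic part}\label{bos}

Assume the hypotheses of Proposition \ref{boot}; all times in this section lie in $[0,T]$. By Lemma \ref{rough}, \eqref{riesz} and $\mu\le k$, the real potential $U=V*\rho$ satisfies
\begin{equation}\label{Ubd}
\|U(t)\|_{L^\infty}\les1,\qquad\|\nabla U(t)\|_{L^\infty}\les\ell^2\jb{t}^{-2},\qquad
\|\Delta U(t)\|_{L^\infty}=\|\rho(t)\|_{L^\infty}\les\ell^3\jb{t}^{-3}.
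\end{equation}
We now freeze $U$ and consider, for an \emph{arbitrary} $h\in L^2$, the linear problem
\begin{equation}\label{lin}
i\p_t\psi+\tfrac12\Delta\psi=U\psi,\qquad\psi(0)=h .
\end{equation}
As $U$ is bounded and real, there is a unique mild solution in $C([0,T];L^2)$, and $\|\psi(t)\|_{L^2}=\|h\|_{L^2}$. For $h=\phi_0$ this solution is $\phi$.

\subsection{Hartree energy estimates}

Let $J=x+it\nabla$ and $J^2=J\cdot J$.

\begin{lem}\label{energy}
The solution of \eqref{lin} satisfies $\|\Delta\psi(t)\|_{L^2}\les\ell^6\|h\|_{H^2}$ and $\|J^2\psi(t)\|_{L^2}\les\ell^6\|h\|_{L^2_2}$.
\end{lem}

\begin{proof}
Let $(D,c,\cH)$ be either $(i\nabla,1,H^2)$ or $(J,t,L^2_2)$, and let $\|h\|_{\cH}=1$. In both cases $\cH$ is the domain of $D(0)^2$ and $D(t)=e^{it\Delta/2}D(0)e^{-it\Delta/2}$, so $D$ commutes with $i\p_t+\frac12\Delta$. The Leibniz rule gives
\[
[D,U]=ic\,\nabla U,\qquad[D^2,U]=2ic\,\nabla U\cdot D-c^2\Delta U .
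\]
By these identities and \eqref{Ubd}, the operators $e^{-it\Delta/2}U(t)e^{it\Delta/2}$ are bounded on $\cH$, uniformly on $[0,T]$. So the Picard iteration for $e^{-it\Delta/2}\psi$ converges in $C([0,T];\cH)$, and we may apply $D$ and $D^2$ to \eqref{lin}.

The functions $D\psi$ and $D^2\psi$ solve the same equation with the source terms $[D,U]\psi$ and $[D^2,U]\psi$. Since $U$ is real, only the sources change their $L^2$ norms. Using $c\le\jb{t}$ and \eqref{Ubd}, we find
\[
\|D\psi(t)\|_{L^2}\les1+\int_0^t\frac{\ell^2}{\jb\tau}\,d\tau\les\ell^3,\qquad
\|D^2\psi(t)\|_{L^2}\les1+\int_0^t\frac{\ell^2\|D\psi\|_{L^2}+\ell^3}{\jb\tau}\,d\tau\les\ell^6 .\qedhere
\]
\end{proof}

\subsection{Control of the corrected profile}

Let $K(t,x)=(it)^{-3/2}e^{i|x|^2/2t}$. For $t\ge1$ define $u$, $P$ and $w$ by
\begin{equation}\label{wdef}
\psi(t,x)=K(t,x)\,u(t,\tfrac xt),\qquad P(t,y)=\int_1^tU(\tau,\tau y)\,d\tau,\qquad w=e^{iP}u .
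\end{equation}
The phase $P$ is real and does not depend on $h$, so $\cW(t):h\mapsto w(t)$ is a linear isometry of $L^2$.

\begin{prop}\label{profile}
Let $0\le r<s$ and $0<\kappa<\frac12(s-r)$. For $1\le t\le t'\le T$,
\[
\|w(t)\|_{H^r}\les\|h\|_{L^2_s},\qquad\|w(t')-w(t)\|_{H^r}\les t^{-\kappa}\|h\|_{L^2_s}.
\]
\end{prop}

\begin{proof}
\textbf{a. Two moments.} Suppose first that $\|h\|_{L^2_2}=1$. The function $K$ solves the free Schr\"odinger equation and $JK=0$. Hence $J\psi=K\,(i\nabla u)(t,x/t)$ and
\[
i\p_tu+\frac1{2t^2}\Delta u=U(t,ty)\,u,\qquad\text{that is,}\qquad\p_tw=\frac i{2t^2}e^{iP}\Delta u .
\]
In particular $\|\Delta u\|_{L^2}=\|J^2\psi\|_{L^2}$, so $\|u\|_{H^2}\les\ell^6$ by Lemma \ref{energy}. By \eqref{Ubd},
\[
\|\nabla P\|_{L^\infty}\le\int_1^t\tau\|\nabla U\|_{L^\infty}\,d\tau\les\ell^3,\qquad
\|\Delta P\|_{L^\infty}\le\int_1^t\tau^2\|\Delta U\|_{L^\infty}\,d\tau\les\ell^4 .
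\]
Since $\Delta w=e^{iP}\big(\Delta u+2i\nabla P\cdot\nabla u+(i\Delta P-|\nabla P|^2)u\big)$, we conclude that
\begin{equation}\label{two}
\|w(t)\|_{H^2}\les\ell^{12},\qquad\|\p_tw(t)\|_{L^2}\les t^{-2}\ell^6 .
\end{equation}

\textbf{b. Interpolation.} Let $t\le t'\le2t$ and $L=\cW(t')-\cW(t)$. By \eqref{two},
\[
\|L\|_{L^2_2\to H^b}\les\ell(t)^{12}\,t^{-1+b/2}
\]
for $b=0$ and $b=2$, and hence for $0\le b\le2$ by H\"older's inequality. Also $\|L\|_{L^2\to L^2}\le2$. Applying \eqref{interp} with $b=2r/s$ gives
\[
\|L\|_{L^2_s\to H^r}\les\ell(t)^{12}\,t^{-(s-r)/2}\les t^{-\kappa}.
\]
For general $t'$, cut $[t,t']$ at the points $2^jt$ and sum the geometric series. This proves the second estimate. The first follows from it, because $\cW(1):L^2_s\to H^s$ is bounded by \eqref{two} and \eqref{interp}.
\end{proof}

\subsection{Decay estimates for the bosons}

From now on $h=\phi_0$, so that $\psi=\phi$. By \eqref{wdef} and the homogeneity of $\nabla V$, for $t\ge1$,
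\begin{equation}\label{scal}
|\phi(t,x)|=t^{-3/2}|w(t,\tfrac xt)|,\qquad E(t,x)=t^{-2}F(t,\tfrac xt),\qquad\text{where }F=-\nabla V*|w|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{boot}]
Fix $r=\frac12(\frac32+s)$. For $t\le1$, the map $h\mapsto\psi(t)$ is bounded on $L^2$ and, by Lemma \ref{energy}, on $H^2$. Interpolation gives $\|\phi(t)\|_{H^s}\les\eps$. For $t\ge1$, Proposition \ref{profile} gives $\|w(t)\|_{H^r}\les\eps$. Now apply the embedding $H^r\subset L^\infty$ and \eqref{bilin}, to $\phi$ when $t\le1$ and to $w$ when $t\ge1$. In view of \eqref{scal}, this gives \eqref{bosdecay}.
\end{proof}

Together with Section \ref{sec:boot} and Proposition \ref{dens}, this proves Theorem \ref{decay}.

\section{Asymptotic behavior}\label{asym}

The estimates of Section \ref{bos} now hold for all times. It remains to prove \eqref{phias} and part (ii) of Theorem \ref{modscat}.

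\subsection{Phase correction and asymptotic force of the bosons}

By Proposition \ref{profile}, $w(t)$ converges in every $H^r$ with $r<s$ to a limit $\phi_\infty$, and $\|\phi_\infty\|_{H^r}\les\eps$. Taking $r=\frac32+2\delta$ and using \eqref{bilin}, we get
\begin{equation}\label{reg}
\phi_\infty\in L^2\cap L^\infty\cap C^{2\delta},\qquad\|E_\infty\|_{C^{1,2\delta}}\les\eps^2 .
\end{equation}
Taking instead $\frac32<r<s-2\delta$ and $\kappa=\delta$, we get $\|w(t)-\phi_\infty\|_{H^r}\les\eps t^{-\delta}$. Since $|w|^2-|\phi_\infty|^2=(w-\phi_\infty)\bar w+\phi_\infty\overline{(w-\phi_\infty)}$, Sobolev embedding and \eqref{bilin} give
\begin{equation}\label{conv}
\|w(t)-\phi_\infty\|_{L^2\cap L^\infty}\les\eps t^{-\delta},\qquad\|F(t)-E_\infty\|_{C^1}\les\eps^2t^{-\delta}.
\end{equation}
By \eqref{scal}, the second bound contains \eqref{Eas}.

Next, $P(t)=\int_1^t(V*\sigma_\tau)\,\tau^{-1}d\tau$. By \eqref{potrate}, the real function
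\[
\Psi_\infty=\int_1^\infty(V*\sigma_\tau-V*m_\infty)\,\frac{d\tau}\tau
\]
is bounded, and $\|P(t)-\Psi_\infty-\ln(t)V*m_\infty\|_{L^\infty}\les\ell/t$. As $u=e^{-iP}w$, this and \eqref{conv} yield
\[
\big\|u(t)-\phi_\infty e^{-i\Psi_\infty-i\ln(t)V*m_\infty}\big\|_{L^p}\les\eps t^{-\delta},\qquad2\le p\le\infty .
\]
The substitution $y=x/t$ and the factor $K$ multiply this norm by $t^{3/p-3/2}$, which proves \eqref{phias}.

\subsection{Asymptotic spatial characteristics}

Since $E_\infty\in C^1$, the shear $\cM_t$ is a measure-preserving $C^1$ diffeomorphism of $\R^6$. So is
\[
\cA_t:=\cM_t^{-1}\circ\Phi_{t,0}=\big(Y(t)+\ln(t)E_\infty(\dot X(t)),\ \dot X(t)\big).
\]

\begin{prop}\label{asflow}
If $\eps_*$ is small, there is a measure-preserving $C^1$ diffeomorphism $\cA_\infty$ of $\R^6$ onto an open set $\Omega$ such that $\|\cA_t-\cA_\infty\|_{C^1(B)}\les_B\eps^2t^{-\delta}$ for $t\ge1$ and every closed ball $B$.
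\end{prop}

\begin{proof}
\textbf{a. Convergence.} Let $G$ be $Q(t)$ or $\dot X(t)$. By \eqref{vel}, $G$ is bounded in $C^1(B)$ uniformly for $t\ge1$. The gradient of $E_\infty(G)-E_\infty(V_\infty)$ is
\[
\big(\nabla E_\infty(G)-\nabla E_\infty(V_\infty)\big)\nabla_{x,v}G+\nabla E_\infty(V_\infty)\nabla_{x,v}(G-V_\infty),
\]
so \eqref{vel} and \eqref{reg} imply
\begin{equation}\label{comp}
\|E_\infty(G)-E_\infty(V_\infty)\|_{C^1(B)}\les_B\eps^2(\ell/t)^{2\delta}.
\end{equation}
Following \cite{Cav2}, consider $Z(t)=Y(t)+\ln(t)E_\infty(V_\infty)$. By \eqref{scal} we have $\dot Y=-t^{-1}F(t,Q)$, and therefore
\[
-t\dot Z=(F(t)-E_\infty)(Q)+\big(E_\infty(Q)-E_\infty(V_\infty)\big).
\]
By \eqref{conv} and \eqref{comp}, the right side is $O_B(\eps^2t^{-\delta})$ in $C^1(B)$. Hence $Z(t)$ converges in $C^1(B)$, at this same rate, to a limit $Z_\infty$. By \eqref{comp} with $G=\dot X$, the first component of $\cA_t$ differs from $Z(t)$ by $O_B(\eps^2t^{-\delta})$ in $C^1(B)$. With \eqref{vel}, this proves the stated convergence to $\cA_\infty=(Z_\infty,V_\infty)$. In particular $\det\nabla\cA_\infty=1$.

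\smallskip
\textbf{b. Injectivity.} Let $X_1,X_2$ be trajectories with the same $(Z_\infty,V_\infty)$, and put $d=X_1-X_2$. Since the limiting velocities agree, $\dot d=O(1/t)$ and the logarithmic terms in $Z_1-Z_2$ cancel. Thus $d-t\dot d=Z_1-Z_2\to0$, and $M=\sup_{t\ge0}|d|$ is finite. By \eqref{bosdecay}, $|\ddot d|\les\eps^2\jb{t}^{-3}M$. The functions $\dot d$ and $d-t\dot d$ vanish at infinity and have derivatives $\ddot d$ and $-t\ddot d$. Hence
\[
d(t)=\int_t^\infty(\tau-t)\,\ddot d(\tau)\,d\tau,\qquad\text{and so}\qquad M\le C(s,k)\,\eps^2M .
\]
For small $\eps_*$ this forces $d\equiv0$, so the initial points coincide. By the inverse function theorem, an injective $C^1$ map with Jacobian $1$ is a measure-preserving diffeomorphism onto an open set.
\end{proof}

Set $\cA_{\infty,t_0}=\cA_\infty\circ\Phi_{0,t_0}$. Then
\[
\cM_t^{-1}\circ\Phi_{t,t_0}-\cA_{\infty,t_0}=(\cA_t-\cA_\infty)\circ\Phi_{0,t_0}.
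\]
Letting $t\to\infty$ gives the first part of \eqref{Aas}. Taking $t=t_0$ gives the second, since $\Phi_{0,t_0}(\cS_{t_0})=\cS_0\subset B_k$.

\subsection{Asymptotic Vlasov profile}

Since $f(t_0)=f_0\circ\Phi_{0,t_0}$, the function $f_\infty$ of Theorem \ref{modscat} equals $f_0\circ\cA_\infty^{-1}$ on $\Omega$ and vanishes elsewhere. It is therefore independent of $t_0$, bounded by $\mu$, and supported in the compact set $\cA_\infty(\cS_0)$.

Let $1\le p<\infty$ and $\varphi\in C_c(\Omega)$, extended by zero. We have $f(t)\circ\cM_t\circ\cA_t=f_0=f_\infty\circ\cA_\infty$. As $\cA_t$ and $\cA_\infty$ preserve measure,
\[
\|f(t)\circ\cM_t-f_\infty\|_{L^p}=\|f_\infty\circ\cA_\infty-f_\infty\circ\cA_t\|_{L^p}
\le2\|f_\infty-\varphi\|_{L^p}+\|\varphi\circ\cA_\infty-\varphi\circ\cA_t\|_{L^p}.
\]
The functions $\varphi\circ\cA_t$ converge pointwise to $\varphi\circ\cA_\infty$, and they and their limit all have norm $\|\varphi\|_{L^p}$. By the Riesz-Scheff\'e lemma, pointwise convergence and convergence of norms imply convergence in $L^p$, so the last term tends to zero. Since $C_c(\Omega)$ is dense in $L^p(\Omega)$, we obtain \eqref{fas}. This completes the proof of Theorem \ref{modscat}. \qed

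\end{document}
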